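# No local collapsing by the maximum principle, and pseudolocality without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Perelman's no local collapsing theorem by applying the scalar maximum principle once, starting from an explicit bump function. The proof uses no entropy functional, Sobolev or logarithmic Sobolev inequality, volume doubling argument, or reduced volume. The same computation gives short proofs of his local noncollapsing and pseudolocality theorems. The proof of pseudolocality takes no limit of flows and gives polynomial constants.

## 1. Introduction

Manifolds are connected and have dimension $n\ge2$. Ricci flows $\partial_tg=-2\mathrm{Ric}$ are smooth and complete, with bounded curvature on compact time intervals. We write $B_t(x,r)$ for a ball of $g(t)$.

We take the main theorem of Perelman's paper [P] to be the no local collapsing theorem, which he derives from his entropy formula.

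**Theorem A** ([P, 4.1]). *Let $g(t)$, $0\le t<T<\infty$, be a Ricci flow on a closed manifold, and let $\bar r>0$. There is $\kappa>0$ such that*
$$\operatorname{Vol}B_t(x,r)\ge\kappa r^n$$
*whenever $r\le\bar r$ and $|\mathrm{Rm}|(\cdot,t)\le r^{-2}$ on $B_t(x,r)$.*

Sections 2 and 3 prove the entropy formula and Theorem A. The remaining sections prove the two local theorems of [P] that hold in all dimensions.

**Theorem B** ([P, 8.2], in the stronger form of [W1]). *For each $A>0$ there is $\kappa(n,A)>0$ with the following property. Suppose $|\mathrm{Rm}|\le r_0^{-2}$ on $B_0(x_0,r_0)\times[0,r_0^2]$ and $\operatorname{Vol}B_0(x_0,r_0)\ge A^{-1}r_0^n$. At time $r_0^2$, suppose $\operatorname{dist}(x,x_0)\le Ar_0$, $r\le r_0$, and $R\le n^2r^{-2}$ on $B(x,r)$. Then $\operatorname{Vol}B(x,r)\ge\kappa r^n$.*

**Theorem C** ([P, 10.1], with polynomial constants). *There is $c=c(n)>0$ with the following property. For $0<\alpha\le1$ put $\delta=c\alpha^{10}$ and $\varepsilon=c\alpha^5$. Let $g(t)$, $0\le t\le(\varepsilon r_0)^2$, be a Ricci flow. At time $0$, suppose that $R\ge-r_0^{-2}$ on $B_0(x_0,r_0)$ and*
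$$\operatorname{Vol}(\partial\Omega)^n\ge(1-\delta)c_n\operatorname{Vol}(\Omega)^{n-1}\quad\text{for all smooth }\Omega\Subset B_0(x_0,r_0),$$
*where $c_n$ is the Euclidean isoperimetric constant. Then $|\mathrm{Rm}|\le\alpha/t+(\varepsilon r_0)^{-2}$ on $B_t(x_0,\varepsilon r_0)$ for $0<t\le(\varepsilon r_0)^2$.*

### Previous proofs

The simplest proof of Theorem A known to me is Perelman's entropy proof, as streamlined in [KL, T, HN]. The recent formalization [CLQ] also follows it. After establishing the entropy formula, it bounds the initial entropy from below by a logarithmic Sobolev inequality. It then bounds the later entropy from above using a test function and volume doubling. This proof also gives a later refinement in which only the scalar curvature is bounded. Other proofs use reduced volume [P, §7], uniform Sobolev inequalities [Z, Y], or Nash entropy [B].

Perelman proves Theorem B by reduced volume. Wang [W1] proves the stronger form through Dirichlet minimizers of the entropy, their boundary regularity, and a Harnack inequality for their evolutions. Chan, Ma and Zhang [CMZ] use Nash entropy.

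Perelman proves Theorem C using his Harnack inequality for heat kernels and a blow-up argument. The noncompact case is in [CTY]. Wang [W2] uses local minimizers and blow-up, and [CMZ] uses the $\varepsilon$-regularity theorem of [B]. He and Yan [HY] avoid the Harnack inequality, but use heat kernel bounds and a compactness argument. Huang and Peng [HP] remove the assumption of bounded curvature.

### What is new

To my knowledge, the following three arguments are new, as are the polynomial constants in Theorem C.

1. **Height against mass (Theorem A).** Evolve a bump of mass at most $\operatorname{Vol}B$ backwards by the conjugate heat equation. By the maximum principle, its height at time $0$ is at least a constant times $r^n$. But at time $0$ its height is at most a constant times its mass. The closest antecedent is a remark in [W1, §1], where a Harnack inequality for an evolved minimizer is evaluated at an early time. The explicit bump removes both the minimizer and the passage from entropy to volume.

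2. **Division by a heat solution (Proposition 3).** This localizes entropy monotonicity for arbitrary test functions. It needs no minimizer, Harnack inequality or heat kernel estimate.

3. **One test function in place of a blow-up (Theorem C).** At the first point where the estimate fails, we push a Gaussian forward by the exponential map. An expansion due to Cheng [C] shows that its entropy is too negative. Overlapping sheets only lower the entropy, so no injectivity radius bound is needed.

No result of [P] is assumed. Lemma 1, Lemma 4 and Cheng's expansion are known, and are proved again here. The extensions in [W2, HP] and the three-dimensional results of [P, §§11–13] are not treated.

### Background

Put $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$. The heat kernel $G(x,t;y,s)$ is smooth and positive for $s<t$, and $\int G\,dV_s(y)=1$. It represents bounded solutions of $\Box h=0$ forwards in time and of $\Box^*u=0$ backwards in time. The second equation conserves $\int u\,dV$. The maximum principle holds for bounded subsolutions.

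Theorem A uses only these facts, Laplacian comparison, and the three standard evolution formulas below.

## 2. The entropy formula

Write
$$S=S(f)=R+2\Delta f-|\nabla f|^2,\qquad c_\tau=n+\tfrac n2\log(4\pi\tau).$$

**Lemma 1** ([P, 9.1]). *Let $u=e^{-f}$ solve $\Box^*u=0$, and let $\tau=\mathrm{const}-t>0$. Put*
$$w=\tau S+f-c_\tau,\qquad L=\partial_t+\Delta-2\nabla f\cdot\nabla .$$
*Then*
$$Lw=2\tau\left|\mathrm{Ric}+\nabla^2f-\frac g{2\tau}\right|^2,\qquad \Box^*(wu)=-u\,Lw. \tag{1}$$

*Proof.* For any function $f$ on a Ricci flow,
$$\Box R=2|\mathrm{Ric}|^2,\qquad \Box\Delta f=\Delta\Box f+2\langle\mathrm{Ric},\nabla^2f\rangle,\qquad \Box|\nabla f|^2=2\nabla f\cdot\nabla\Box f-2|\nabla^2f|^2 .$$
Combining these (compare [St]) gives
$$\Box S=2|\mathrm{Ric}+\nabla^2f|^2+2(\Delta-\nabla f\cdot\nabla)\Box f .$$
The equation $\Box^*u=0$ says that $\Box f=-S$. Hence
$$LS=2|\mathrm{Ric}+\nabla^2f|^2,\qquad Lf=S-2(R+\Delta f).$$
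Therefore $Lw=2\tau|\mathrm{Ric}+\nabla^2f|^2-2(R+\Delta f)+\frac n{2\tau}$, which is the stated square. The second identity is the product rule. ∎

On a closed manifold, integrating gives Perelman's entropy formula [P, (3.4)]:
$$\frac d{dt}\int wu=2\tau\int\left|\mathrm{Ric}+\nabla^2f-\frac g{2\tau}\right|^2u .$$
For Theorem A we need only the inequality $Lw\ge0$.

## 3. Proof of Theorem A

**Lemma 2.** *Let $(M,g)$ be closed, with $|\mathrm{Rm}|\le r^{-2}$ on $B=B(x,r)$. There is a smooth function $f$ on $M$ with*
$$r^2S(f)+f\le C(n),\qquad\int_Me^{-f}\le\operatorname{Vol}B .$$

*Proof.* Scale so that $r=1$, and let $q=\operatorname{dist}(x,\cdot)^2$. Then $|\nabla q|^2=4q$ almost everywhere. Laplacian comparison gives $\Delta q\le4n$ on $B$, in the sense of distributions. It also gives a constant $\Lambda$, depending on $(M,g)$, that bounds $\Delta q$, $R$ and $q$ from above on $M$.

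Let $a\ge2$. Put $f=\Phi(q)$, where $\Phi(q)=1/(1-q)$ until it reaches the value $a$, and $\Phi$ then continues linearly with slope $a^2$. As distributions,
$$S+f=R+2\Phi'\Delta q+8q\Phi''-4q\Phi'^2+f .$$
Where $f<a$ we have $\Phi'=f^2$, $\Phi''=2f^3$ and $q=1-1/f$, so
$$S+f\le n^2+f+8nf^2+20f^3-4f^4\le C(n).$$
Where $f\ge a$ we have $q\ge\frac12$, so for large $a$
$$S+f\le\Lambda+a+3\Lambda a^2-2a^4\le0 .$$
For large $a$ we also have $\int e^{-f}\le e^{-1}\operatorname{Vol}B+e^{-a}\operatorname{Vol}M<\operatorname{Vol}B$.

It remains to smooth $f$. With $\psi=e^{-f/2}$, our inequality reads $-4\Delta\psi\le F$, where $F=(C-R-f)\psi$ is continuous. Applying the heat semigroup of $g$ gives $-4\Delta e^{s\Delta}\psi\le e^{s\Delta}F$. As $s\to0$, we have $e^{s\Delta}\psi\to\psi>0$ and $e^{s\Delta}F\to F$ uniformly. So for small $s$, the function $-2\log e^{s\Delta}\psi$ works with the constant $C+1$. ∎

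**Proof of Theorem A.** Times in $[0,T/2]$ are covered by compactness. So let $B=B_{t_0}(x,r)$ be as in the theorem, with $t_0>T/2$.

Solve $\Box^*u=0$ backwards from $u(t_0)=e^{-f}$, with $f$ from Lemma 2. The mass of $u$ is at most $\operatorname{Vol}B$ at all times.

Take $\tau=t_0+r^2-t$. At time $t_0$ we have $w\le C(n)-n\log r$. Since $Lw\ge0$, the maximum principle gives the same bound at time $0$.

Let $y$ be a minimum point of $f(\cdot,0)=-\log u(\cdot,0)$. There $S\ge R$. Since $\tau\le T+\bar r^2$, we obtain
$$f(y,0)\le C_1-n\log r,\qquad C_1=C_1\big(n,T,\bar r,\min R(\cdot,0)\big).$$
Consequently
$$e^{-C_1}r^n\le u(y,0)=\int_MG(z,\tfrac T2;y,0)\,u(z,\tfrac T2)\,dV_{T/2}(z)\le C_2\operatorname{Vol}B,$$
where $C_2$ is the maximum of the continuous function $G(\cdot,\frac T2;\cdot,0)$ on $M\times M$. Take $\kappa=e^{-C_1}/C_2$. ∎

## 4. Localizing the entropy

For a compactly supported Lipschitz function $\psi$, put
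$$\mathcal W(\psi,\tau)=\int\Big[\tau(4|\nabla\psi|^2+R\psi^2)-\psi^2\log\psi^2-c_\tau\psi^2\Big].$$
For an open set $\Omega$, let $\mu(\Omega,g,\tau)$ be the infimum of $\mathcal W(\psi,\tau)$ over those $\psi$ supported in $\Omega$ with $\int\psi^2=1$. Smooth $\psi$ give the same infimum. It is unchanged when $g$ and $\tau$ are multiplied by the same constant.

**Proposition 3.** *Let $g(t)$, $0\le t\le T$, be a Ricci flow. Let $\phi:M\to[0,1]$ be Lipschitz with compact support in $\Omega_0$. Let $h$ be the bounded solution of $\Box h=0$ with $h(0)=\phi^2$. If $h(T)\ge m>0$ on $\Omega$, then for every $\tau>0$,*
$$\mu(\Omega,g(T),\tau)\ge\mu(\Omega_0,g(0),\tau+T)-\frac{4(\tau+T)\sup|\nabla\phi|_{g(0)}^2+1-m}{m}.$$

*Proof.* Put
$$v_\tau[\omega]=\tau(R\omega^2-4\omega\Delta\omega)-\omega^2\log\omega^2-c_\tau\omega^2,$$
so that $wu=v_\tau[\sqrt u]$ in Lemma 1. If $\omega$ is smooth, $\chi$ is locally Lipschitz, and one of them has compact support, integration by parts gives
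$$\int\chi^2v_\tau[\omega]=\mathcal W(\chi\omega,\tau)-\int\big(4\tau|\nabla\chi|^2-\chi^2\log\chi^2\big)\omega^2. \tag{2}$$

Let $\psi\in C_c^\infty(\Omega)$ have $\int\psi^2dV_T=1$. For $\eta>0$, solve $\Box^*u=0$ backwards from
$$u(T)=\psi^2/h(T)+\eta .$$
By (1), the function $v=v_{\tau+T-t}[\sqrt u]$ satisfies $\Box^*v\le0$. It is bounded on $M\times[s,T]$ for each $s>0$. (For noncompact $M$, note that $u$ lies between positive constants, and its first two derivatives are bounded by Shi's and Schauder's estimates.)

By the maximum principle, $v$ lies below the conjugate heat solution with terminal value $v(T)$. This holds for $t>0$, and at $t=0$ by continuity. Integrating against $\phi^2$ gives
$$\int\phi^2v\,dV_0\le\int hv\,dV_T. \tag{3}$$
We now let $\eta\to0$ on each side.

*The right side.* Let $\omega=\psi/\sqrt{h(T)}$. Since $-4\sqrt u\,\Delta\sqrt u=|\nabla u|^2/u-2\Delta u$, we have $v(T)\to v_\tau[\omega]$ boundedly almost everywhere. Also $h(T)$ is integrable, because $R$ is bounded. So the right side tends to $\int h\,v_\tau[\omega]$. By (2) with $\chi=\sqrt{h(T)}\le1$, this limit is at most $\mathcal W(\psi,\tau)$.

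*The left side.* Duality and conservation of mass give
$$Z:=\int\phi^2u\,dV_0=\int hu\,dV_T=1+O(\eta),\qquad N:=\int_{\operatorname{supp}\phi}u\,dV_0\le\frac1m+O(\eta).$$
Apply (2) with $\chi=\phi$, and use $-\phi^2\log\phi^2\le1-\phi^2$ on $\operatorname{supp}\phi$. The left side of (3) is then at least
$$Z\mu(\Omega_0,g(0),\tau+T)-Z\log Z-4(\tau+T)N\sup|\nabla\phi|^2-(N-Z).$$
Let $\eta\to0$ and take the infimum over $\psi$. ∎

To bound $h$ from below we use the distance estimates of Hamilton [H1, §17] and Perelman [P, 8.3]. Write $d(x,t)=\operatorname{dist}_t(x_0,x)$. For a function $D$, the statement "$\Box D\ge-K$ at $(x,t)$" will mean that there is a smooth $\tilde D\ge D$ near $(x,t)$ with $\tilde D=D$, $|\nabla\tilde D|=1$ and $\Box\tilde D\ge-K$ at $(x,t)$.

**Lemma 4.**

(a) *If $|\mathrm{Rm}|(\cdot,t)\le r^{-2}$ on $B_t(x_0,r)$ and $d(x,t)\ge r$, then $\Box d\ge-2n/r$ at $(x,t)$.*

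(b) *If $|\mathrm{Rm}|(\cdot,t)\le r^{-2}$ along a minimizing geodesic from $x_0$ to $x$, then*
$$\limsup_{s\uparrow t}\frac{d(x,s)-d(x,t)}{t-s}\le\frac{4n}r .$$

*Proof.* Let $\gamma:[0,l]\to M$ be a unit speed minimizing geodesic from $x_0$ to $x$ at time $t$. Its length has time derivative $-\int\mathrm{Ric}(\gamma',\gamma')$. Put
$$I(\zeta)=\int_0^l\Big[(n-1)\zeta'^2+(1-\zeta^2)\mathrm{Ric}(\gamma',\gamma')\Big]ds .$$

(a) Take $\zeta=\min(1,s/r)$. For small $V\in T_xM$, extended in parallel along $\gamma$, let $\tilde d(\exp_xV,t')$ be the $g(t')$-length of the curve $s\mapsto\exp_{\gamma(s)}(\zeta V)$. The first and second variation formulas give $|\nabla\tilde d|=1$ and $\Box\tilde d=-I(\zeta)\ge-2n/r$ at $(x,t)$.

(b) Take $\zeta=\min(1,s/r,(l-s)/r)$. Since $\gamma$ minimizes, the second variation formula gives $\int\mathrm{Ric}(\gamma',\gamma')\le I(\zeta)\le4n/r$. ∎

**Corollary 5.** *Let $b>0$ and $K\ge0$. Let $D=d+\beta(t)$, where $\beta$ is continuous on $[0,T]$, smooth for $t>0$, and $\beta(0)=0$. Suppose $\Box D\ge-K$ wherever $t>0$ and $D\ge b$. Then, with $\lambda=K^2+5b^{-2}$,*
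$$\mu\big(\{D(\cdot,T)<b\},g(T),\tau\big)\ge\mu\big(B_0(x_0,3b),g(0),\tau+T\big)+1-e^{\lambda T}\Big(1+\frac{10(\tau+T)}{b^2}\Big).$$

*Proof.* Put $k=\pi/(2b)$. Let $\chi(s)$ equal $1$ for $s\le b$, equal $\cos k(s-b)$ on $[b,2b]$, and vanish for $s\ge2b$. Apply Proposition 3 with $\phi=\chi(d(\cdot,0))$. It suffices to prove that $h\ge e^{-\lambda t}\chi(D)^2$.

If this fails, $e^{-\lambda t}\chi(D)^2-h$ has a positive maximum at a point with $t>0$ and $D<2b$. Any smooth function touching $e^{-\lambda t}\chi(D)^2$ from below at that point must have $\Box\ge0$ there.

If $D<b$, the function $e^{-\lambda t}$ contradicts this. If $D\ge b$, use $e^{-\lambda t}\cos^2\theta$ with $\theta=k(\tilde D-b)$. It gives a contradiction because
$$\Box\cos^2\theta\le2kK\sin\theta\cos\theta+2k^2(\cos^2\theta-\sin^2\theta)\le\big(\tfrac12K^2+2k^2\big)\cos^2\theta<\lambda\cos^2\theta .\qquad∎$$

**Proof of Theorem B.** Scale so that $r_0=1$. Constants $C$ depend on $n$ and $A$.

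Under the curvature and volume hypotheses at time $0$, the local Sobolev inequality [SC] gives
$$\|\psi\|_{2n/(n-1)}^2\le C\int(|\nabla\psi|^2+\psi^2)\quad\text{for }\psi\in C_c^\infty\big(B_0(x_0,\tfrac1{10})\big).$$
If $\int\psi^2=1$, Jensen's inequality gives $\int\psi^2\log\psi^2\le n\log\|\psi\|^2_{2n/(n-1)}$. Hence $\mu(B_0(x_0,\frac1{10}),g(0),\tau)\ge-C$ for $1\le\tau\le2$.

Put $b=e^{-2n}$. Lengths in $B_0(x_0,1)$ change by a factor at most $e^{n}$, so $B_t(x_0,b)\subset B_0(x_0,1)$ for $t\le1$. By Lemma 4(a), Corollary 5 applies with $\beta=-(A+1)t$ and $K=2n/b+A+1$. It gives
$$\mu(B_1(x,1),g(1),\tau)\ge-C\qquad(0<\tau\le1).$$

We finish with the usual test function [KL, §13]. Let $V(s)=\operatorname{Vol}B_1(x,s)$, and choose $s\in(0,r]$ minimizing $V(s)/s^{n+1}$. Then
$$V(s)\le2^{n+1}V(s/2),\qquad V(s)/s^n\le V(r)/r^n .$$
Let $\psi$ be the $L^2$ normalization of $\min\big(1,(3-4\operatorname{dist}_1(x,\cdot)/s)_+\big)$. Then $s^2\int(4|\nabla\psi|^2+R\psi^2)\le2^{n+7}+n^2$. Jensen's inequality gives $-\int\psi^2\log\psi^2\le\log V(s)$. Therefore
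$$-C\le\mathcal W(\psi,s^2)\le C(n)+\log\frac{V(s)}{s^n}\le C(n)+\log\frac{V(r)}{r^n}.\qquad∎$$

## 5. Pseudolocality

The leading term in the next lemma is due to Cheng [C]. We need an error bound that is independent of the injectivity radius. Here $|\mathrm{Rm}|^2=\sum R_{ijkl}^2$.

**Lemma 6.** *Let $(M,g)$ be complete, with $|\nabla^k\mathrm{Rm}|\le\Lambda$ on $B(x,1)$ for $0\le k\le5$. There is $C=C(n,\Lambda)$ such that*
$$\mu(B(x,1),g,\tau)\le-\tfrac16|\mathrm{Rm}|^2(x)\,\tau^2+C\tau^{5/2}\qquad(0<\tau\le1/C).$$

*Proof.* We use two standard facts about normal coordinates $y\in T_xM$.

First, on a ball of radius $r_1(n,\Lambda)<1$, the map $\exp_x$ is a local diffeomorphism. There the metric $\tilde g=\exp_x^*g$ and its inverse are bounded in $C^5$ in terms of $n$ and $\Lambda$ [H2, §4].

Second, $j=\log\sqrt{\det\tilde g}$ has the expansion $j_2+j_3+j_4+O(|y|^5)$, where $j_k$ is a homogeneous polynomial of degree $k$ and
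$$j_2=-\tfrac16R_{ik}y^iy^k,\qquad j_4=-\Big(\tfrac1{40}\nabla_l\nabla_mR_{ik}+\tfrac1{180}R_{iakb}R_{lamb}\Big)y^iy^ky^ly^m .$$
The coefficients are evaluated at $x$; see [Gy].

*Reduction to the tangent space.* Given a normalized test function $\tilde\psi$ for $\tilde g$ on this ball, define $\psi\ge0$ on $M$ by the locally finite sum
$$\psi(z)^2=\sum_{\exp_xy=z}\tilde\psi(y)^2 .$$
Then $\psi$ is Lipschitz and supported in $B(x,1)$. The integrals $\int\psi^2$ and $\int R\psi^2$ equal those of $\tilde\psi$. By Cauchy–Schwarz and the monotonicity of the logarithm,
$$|\nabla\psi|^2\le\sum|\nabla\tilde\psi|^2,\qquad-\psi^2\log\psi^2\le-\sum\tilde\psi^2\log\tilde\psi^2 .$$
Hence $\mathcal W(\psi,\tau)\le\mathcal W(\tilde\psi,\tau)$, and it suffices to construct $\tilde\psi$.

*The test function.* Put $\Sigma=(I-\frac23\tau\,\mathrm{Ric}_x)^{-1}$. Let $\tilde\psi^2dV_{\tilde g}$ be the centered Gaussian measure with covariance $2\tau\Sigma$, multiplied by the square of a fixed radial cutoff and normalized. The cutoff contributes only errors $O(e^{-1/(C\tau)})$, which we suppress. Write $\mathbb E$ for expectation under this measure. We have
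$$-d\log\tilde\psi^2=\frac y{2\tau}+\xi,\qquad\xi=d(j_2+j)=-\tfrac23\mathrm{Ric}_x\,y+O(|y|^2).$$
The Gauss lemma says that $\tilde g^{ik}y^k=y^i$. Together with the formula for the entropy of a Gaussian, it gives
$$\mathcal W(\tilde\psi,\tau)=\tfrac12\operatorname{tr}(\Sigma-I)+\tfrac12\log\det\Sigma+\mathbb E\big[y\cdot\xi+j+\tau|\xi|_{\tilde g}^2+\tau R\big].$$
Here $y\cdot\xi+j=5j_2+4j_3+5j_4+O(|y|^5)$, and odd polynomials have mean zero. Up to $O(\tau^{5/2})$, with the right sides evaluated at $x$,
$$\begin{aligned}
\tfrac12\operatorname{tr}(\Sigma-I)+\tfrac12\log\det\Sigma&=\tfrac23\tau R+\tfrac13\tau^2|\mathrm{Ric}|^2,\\
5\,\mathbb Ej_2&=-\tfrac53\tau R-\tfrac{10}9\tau^2|\mathrm{Ric}|^2,\\
5\,\mathbb Ej_4&=-\tau^2\big(\Delta R+\tfrac19|\mathrm{Ric}|^2+\tfrac16|\mathrm{Rm}|^2\big),\\
\tau\,\mathbb E|\xi|_{\tilde g}^2&=\tfrac89\tau^2|\mathrm{Ric}|^2,\\
\tau\,\mathbb ER&=\tau R+\tau^2\Delta R .
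\end{aligned}$$
The third line uses
$$\mathbb E\,y^iy^ky^ly^m=4\tau^2(\delta_{ik}\delta_{lm}+\delta_{il}\delta_{km}+\delta_{im}\delta_{kl})+O(\tau^3).$$
By the Bianchi identities, the three contractions of $\nabla_l\nabla_mR_{ik}$ sum to $2\Delta R$, and those of $R_{iakb}R_{lamb}$ sum to $|\mathrm{Ric}|^2+\frac32|\mathrm{Rm}|^2$.

The five lines add up to $-\frac16|\mathrm{Rm}|^2\tau^2$. All error constants depend only on $n$ and $\Lambda$. ∎

**Proof of Theorem C.** Scale so that $r_0=1$. Constants depend only on $n$. Take $c$ small enough that $\delta\le\frac12$ and $(8n+2)\varepsilon\le\frac14$.

*Step 1: the initial entropy.* As in [P], we symmetrize. Let $\psi$ be a normalized test function in $B_0(x_0,1)$, and let $\psi^*$ be the radial decreasing rearrangement of $|\psi|$ on $\mathbb R^n$. Under the isoperimetric hypothesis, the Pólya–Szegő inequality gives
$$\int|\nabla\psi|^2\ge(1-\delta)^{2/n}\int|\nabla\psi^*|^2 .$$
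The Euclidean logarithmic Sobolev inequality [Gs] says that $\mathcal W(\psi^*,\tau')\ge0$ for all $\tau'>0$. Taking $\tau'=(1-\delta)^{2/n}\tau$ and using $R\ge-1$, we get
$$\mu(B_0(x_0,1),g(0),\tau)\ge\log(1-\delta)-\tau. \tag{4}$$

*Step 2: the first failure.* It suffices to prove
$$|\mathrm{Rm}|<\Theta:=\frac\alpha t+\frac1{(2\varepsilon-d)^2}\qquad\text{on }\{0<t\le\varepsilon^2,\ d<2\varepsilon\}.$$
Suppose this fails. Since $\Theta\to\infty$ as $t\to0$ or $d\to2\varepsilon$, there is a first time $\bar t$ of failure. Then $|\mathrm{Rm}|\le\Theta$ for $t\le\bar t$, with equality at some point $(\bar x,\bar t)$. Put
$$\sigma=2\varepsilon-d(\bar x,\bar t),\qquad Q=|\mathrm{Rm}|(\bar x,\bar t)=\alpha/\bar t+\sigma^{-2}.$$

*Step 3: the entropy at time $\bar t$ is almost nonnegative.* For $t\le\bar t$ we have $|\mathrm{Rm}|\le2/t$ on $B_t(x_0,\sqrt t/2)$. By Lemma 4(a), $D=d+8n\sqrt t$ satisfies $\Box D\ge0$ wherever $D\ge\frac14$. Corollary 5 with $b=\frac14$ and $K=0$, together with (4), gives
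$$\mu(B_{\bar t}(x_0,2\varepsilon),g(\bar t),\tau)\ge-C(\delta+\varepsilon^2)\qquad(0<\tau\le\varepsilon^2). \tag{5}$$

*Step 4: derivative bounds near $\bar x$.* On the set
$$U=\{\bar t/2\le t\le\bar t,\ d\le2\varepsilon-\sigma/2\}$$
we have $|\mathrm{Rm}|\le\Theta\le4Q$. Put $\ell^2=\alpha/(64nQ)$. Then
$$\ell^2\le\bar t/2,\qquad\ell\le\sigma/8,\qquad8n\sqrt Q\,\ell^2\le\sigma/8 .$$
A point of $B_{\bar t}(\bar x,\ell)$ has $d\le2\varepsilon-7\sigma/8$ at time $\bar t$. As time decreases, Lemma 4(b) shows that $d$ grows at rate at most $8n\sqrt Q$ while the point stays in $U$. So it cannot leave $U$ within time $\ell^2$. Hence
$$|\mathrm{Rm}|\le4Q\le\ell^{-2}\quad\text{on }B_{\bar t}(\bar x,\ell)\times[\bar t-\ell^2,\bar t].$$
Shi's local estimates [H1, §13] turn this bound into $|\nabla^k\mathrm{Rm}|\le C(n,k)\ell^{-2-k}$ on $B_{\bar t}(\bar x,\ell/2)$ at time $\bar t$.

*Step 5: the contradiction.* Apply Lemma 6 at $\bar x$ to the metric $4\ell^{-2}g(\bar t)$. For this metric $\Lambda=\Lambda(n)$ and $|\mathrm{Rm}|(\bar x)=\alpha/(256n)$. Take $\theta=c_1\alpha^4$ with $c_1(n)>0$ small. Then
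$$\mu\big(B_{\bar t}(\bar x,\ell/2),g(\bar t),\theta\ell^2/4\big)\le-\frac16\Big(\frac\alpha{256n}\Big)^2\theta^2+C\theta^{5/2}\le-c_2\alpha^{10}$$
for some $c_2(n)>0$. This ball lies in $B_{\bar t}(x_0,2\varepsilon)$, and $\theta\ell^2/4\le\varepsilon^2$. So (5) gives
$$c_2\alpha^{10}\le C(\delta+\varepsilon^2)=C(c+c^2)\alpha^{10},$$
which is false for small $c=c(n)$. ∎
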